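\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The asymmetry of the chromoelectric adjoint correlators\\ in Euclidean space at order $g^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quarkonium dissociation and recombination in a quark--gluon plasma are governed by two correlators of chromoelectric fields joined by an adjoint Wilson line. In Euclidean space their difference is an asymmetry on the thermal circle, known so far only at its leading order, $g^4$. We compute it through order $g^6$, that is, to three loops, for any number of colours and of massless quark flavours. The result is expressed through the adjoint Polyakov loop and two integrals of elementary kernels over the Bose and Fermi distributions. It determines the part of the spectral function that is even in the frequency. We also show that, to all orders, the asymmetry is generated by the static mode of the Wilson line. The result passes checks from the operator product expansion and from the two-loop circular Wilson loop.
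\end{abstract}

\section{Introduction}

The suppression of heavy quarkonium in nuclear collisions carries information about the quark--gluon plasma \cite{MS}. A bound state that is small compared with the inverse temperature couples to the plasma through its colour dipole. Its evolution is then controlled by correlators of two chromoelectric fields connected by an adjoint Wilson line \cite{BESV,YM}.

Different correlators describe dissociation and recombination. As a consequence the spectral function is not odd in the frequency, and the Euclidean correlator is not symmetric about the midpoint of the thermal circle. This distinguishes quarkonium from heavy-quark diffusion, and it has to be understood before a spectral function can be extracted from lattice data \cite{SY,TUM}.

The heavy-quark spectral function was computed at order $g^4$ in \cite{BLLM}, and the adjoint one in \cite{BMSY}. Their difference was studied in \cite{EGM,SY}. Brambilla, Panayiotou, S\"appi and Vairo \cite{BPSV} evaluated the Euclidean adjoint correlators at order $g^4$ and traced the asymmetry to a Matsubara zero mode of the Wilson line. They left open its calculation at higher orders, and the question of whether zero modes are its only source (see also \cite{Pan}). The asymmetry has been observed on the lattice \cite{TUM}. Three-loop results exist for the vacuum correlator and its operator product expansion \cite{BCK}, but we know of none at general temperature.

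Here we compute the asymmetry through order $g^6$. The result is eq.~\eqref{main}. It includes a term of order $g^5$ that is absent from \cite{BPSV}, but the main work is the complete three-loop term. We do not compute the symmetric part of the correlator at this order.

Section~\ref{sec:def} contains the definitions. In section~\ref{sec:eval} we reduce the asymmetry to a one-loop determinant in a classical field, evaluate it, and perform the Matsubara sums. Section~\ref{sec:disc} discusses the result and checks it. The spatial integrals and the time-domain form of the result are given in two appendices.

\section{The chromoelectric correlators in the adjoint representation}
\label{sec:def}

We consider $\mathrm{SU}(N_c)$ gauge theory with $N_f$ massless quarks at temperature $T=1/\beta$ and zero chemical potential. Let
\begin{equation}
G(t)=-\big\langle gE_i^a(0)\,U^{ab}(0,t)\,gE_i^b(t)\big\rangle ,\qquad
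G_A(t)=\tfrac12\big[G(t)-G(\beta-t)\big],
\end{equation}
where $0<t<\beta$ and $U$ is the adjoint Wilson line at the spatial origin. In the notation of \cite{BPSV}, $G(t)$, $G(\beta-t)$ and $G_A(t)$ are $T^4$ times the upper correlator, the lower correlator and the asymmetry. We work in $d=3-2\ve$ spatial dimensions, with no mass counterterm on the line. The $\overline{\rm MS}$ scale is $\bar\Lambda$, and
\[
d_A=N_c^2-1,\qquad b_0=\tfrac{11}3N_c-\tfrac23N_f,\qquad n=d-1 .
\]

The spectral function has an odd part $\rho_S$ and an even part $\rho_A$ \cite{SY}. The latter generates the asymmetry:
\begin{equation}
G_A(t)=\int_0^\infty\frac{d\omega}{\pi}\,\rho_A(\omega)\,
\frac{\sinh\omega(\beta/2-t)}{\sinh(\beta\omega/2)} .
\label{spec}
\end{equation}
At lowest order, for $\omega>0$ \cite{SY,BPSV},
\begin{equation}
\rho_S=\rho_0\equiv\frac{g^2d_A\omega^3}{2\pi},\qquad \rho_A=\frac{g^2N_c}{8}\,\rho_0 .
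\label{LO}
\end{equation}
We shall need the normalised adjoint Polyakov loop, which is \cite{BLV,BGPV}
\begin{equation}
L_A=1+\frac{N_c\alpha_s}{2}\frac{m_D}{T}
+\frac{N_c\alpha_s^2}{2}\Big[N_c\Big(\ln\frac{m_D^2}{T^2}+\frac12\Big)-N_f\ln2\Big]+O(g^5),
\label{LA}
\end{equation}
with $\alpha_s=g^2/4\pi$ and $m_D^2=g^2T^2(N_c/3+N_f/6)$.

\section{Evaluating the asymmetry}
\label{sec:eval}

\subsection{Zero modes of the Wilson line}

We use the static gauge $\partial_0A_0=0$, as was done for the Polyakov loop in \cite{BGPV}. Let $\phi=gA_0$, an antisymmetric Hermitian matrix in the adjoint representation, with $D_0=\partial_0+i\phi$. Then $U(0,t)=e^{i\phi t}$. Expand $E_i=\sum_ke^{ikt}E_{k,i}$ in Matsubara modes. Transposing the colour matrix in $G(\beta-t)$ gives the exact relation
\begin{equation}
G_A(t)=-\frac{g^2}{2}\sum_ke^{ikt}\,\big\langle E_{-k}\,(1-e^{-i\beta\phi})\,e^{i\phi t}\,E_k\big\rangle .
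\label{exact}
\end{equation}
To all orders, therefore, every contribution to the asymmetry contains the zero mode $\phi$ of the Wilson line. This statement has a gauge-invariant meaning, since $e^{i\beta\phi}$ is the untraced Polyakov loop. It is not a diagram-by-diagram statement about covariant gauges.

For $k\neq0$ we have $E_k=i(k+\phi)W_k$, where $W_k$ is the mode of the spatial gauge field. Define $C_j(k)=\langle W_{-k}\phi^jW_k\rangle$, which has parity $(-1)^j$ in $k$. Expanding eq.~\eqref{exact} in $\phi$ gives
\begin{equation}
G_A(t)=\frac{\beta g^2}{2}\,\partial_t^2\sum_{k\ne0}e^{ikt}\big[iC_1(k)-(t-\beta/2)\,C_2(k)\big]+O(g^7).
\label{GA}
\end{equation}
The error follows from $\langle\phi^2\rangle=O(g^3)$, the $g^2$ term being scaleless. Thus $C_1$ starts at order $g^2$, $C_2$ at $g^3$ and $C_3$ at $g^5$. The $k=0$ term starts with $\langle(D_i\phi)\phi^2(D_i\phi)\rangle$. Its hard part contains a scaleless loop through order $g^6$, and its soft part is $O(g^7)$.

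The $C_j$ are sums of $d$-dimensional vacuum integrals in which the frequencies act as masses. We include a factor $4\pi$ in each $\overline{\rm MS}$ loop measure, so that the tadpole is
\begin{equation}
I_m=\int_{\mathbf p}\frac1{p^2+m^2}=-|m|\Big[1+2\ve\Big(1+\ln\frac{\bar\Lambda}{2|m|}\Big)+\dots\Big].
\end{equation}
The two-loop sunset with total mass $M$ is
\begin{equation}
\mathcal L(M)=\frac1{4\ve}+\frac12+\ln\frac{\bar\Lambda}{M}.
\end{equation}
Products of $\mathcal L$ with $I_m$ or $n$ always include their $O(\ve)$ terms. For frequencies $k$, $q$ and $r=k-q$ we abbreviate
\begin{equation}
S_m=\mathcal L(2|m|),\quad S=\mathcal L(|k|+|q|+|r|),\quad S'=\mathcal L(2|k|+2|q|),\quad \Theta=I_kI_qI_r .
\end{equation}

The propagator of $W_k$ is $\mathcal D_{ij}=(\delta_{ij}+p_ip_j/k^2)/(p^2+k^2)$. The static field $\phi$ enters the quadratic action of $W_k$ only through $k\to k+\phi(\mathbf x)$. Contracting it with the $\phi$ at the origin inserts the Coulomb field $\varphi(\boldsymbol\ell)=1/\boldsymbol\ell^2$, with strength $g^2N_cT/4\pi$. Hence
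\begin{align}
C_1&=\frac{d_AT}{4\pi}\,\frac{g^2N_cT}{4\pi}\Big[Y+\frac{g^2T}{4\pi}\Big(N_c\sum_qF_g-N_f\sum_{\{q\}}F_f\Big)\Big],
\label{C1}\\
Y&=-2k\tr(\mathcal D\varphi\mathcal D)=-2nkS_k-I_k^2/k=-4kS_k+O(\ve).
\end{align}
The traces are taken at the origin. The functions $F_g$ and $F_f$ are the three-loop terms, and braces denote a fermionic sum.

To pass to the spectral function we use
\begin{equation}
T\sum_{k>0}h(k)\sin kt=\int_0^\infty\frac{d\omega}{2\pi}\operatorname{Re}h(i\omega)\,
\frac{\sinh\omega(\beta/2-t)}{\sinh(\beta\omega/2)} .
\end{equation}
This holds, with the sum taken in the Abel sense, if $h$ is real on the positive axis, analytic and power-bounded in the right half-plane, and less singular than $1/k$ at the origin. So $C_1$, continued from $k>0$, contributes
\begin{equation}
\rho_A(\omega)=-\frac{g^2\omega^2}{2T^2}\operatorname{Re}C_1(i\omega).
\label{rhoC}
\end{equation}
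The term $4k\ln k$ of $Y$ reproduces eq.~\eqref{LO}.

The function $C_2$ has a disconnected and a connected part,
\begin{equation}
C_2=\frac{d_AT}{4\pi}\Big[2T^2(1-L_A)\,nI_k+\Big(\frac{g^2N_cT}{4\pi}\Big)^2\hat C_2\Big].
\end{equation}
After an integration by parts in $\omega$, the disconnected part adds to $\rho_A$ the term
\begin{equation}
\frac{1-L_A}{2}\,\rho_0\Big(\coth\frac{\omega}{2T}-\frac{2T}{\omega}\Big).
\label{disc}
\end{equation}
The connected part has two Coulomb insertions, whose two colour orderings have weights $1$ and $\frac12$. Appendix~\ref{app:int} gives
\begin{equation}
\hat C_2(k)=\tfrac32\tr\big(4k^2\mathcal D\varphi\mathcal D\varphi\mathcal D-\mathcal D\varphi^2\mathcal D\big)
=-I_k\Big(2S_k+\pi^2+\frac{21}4\Big).
\label{C2}
\end{equation}
Since $\sum_{r\ne0}e^{irt}/r=i(\beta/2-t)$, we can include it in $C_1$ by the replacement
\begin{equation}
F_g\to F_g-\hat C_2(q)/r .
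\label{absorb}
\end{equation}

\subsection{Terms fixed by the short-distance behaviour}
\label{sec:null}

Two kinds of terms in $C_1$ need not be computed. Terms proportional to $k^{-1}$ or to $k$ give contact terms in eq.~\eqref{GA}, which vanish for $0<t<\beta$.

Terms proportional to $\sgn(k)$ times a power of $\ln|k|$ give $T\omega^2\ln^j\omega$ in $\rho_A$, and hence a singularity $T\ln^jt/t^3$ in $G_A$. Their sum is fixed by the operator product expansion (OPE); see \cite{CH,BCK} for its use in this context. For $t\to0$, $G$ is expanded in local gauge-invariant operators. For $t\to\beta$, it is expanded in gauge-covariant operators inserted in the Polyakov loop. Only rotational scalars contribute, and there is none of dimension one or two. Therefore $G_A$ has no $t^{-3}$ singularity. We may discard all terms of this kind, provided that the terms we keep contain no $T\omega^2$ at large $\omega$.

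We call both kinds \emph{null}, and write $\doteq$ for equality up to null terms. The following are null.
\begin{enumerate}
\item The last term of eq.~\eqref{disc}.
\item The contribution of momenta of order $m_D$ to $C_1$. Through order $g^4$ it is proportional to $\sgn(k)\langle\phi^2\rangle$. The next condensate is $\langle(D_i\phi)^2\rangle=O(g^5)$.
\item Every hard three-loop diagram in which all lines have frequency $0$ or $\pm k$, by dimensional analysis. We therefore restrict the bosonic sum to $q\ne0,k$. We may also relabel $q\to-q$ or $q\to r$ in any term of $F$, and drop terms odd in $q$.
\item The terms $I_qS_q/k$ and $I_kS_q/k$ in $F$, and $I_k$ or $I_kS_k$ times a rational function with at most simple poles at $q=0,k$.
\item Finite terms of $F$ that are polynomials of degree at most two in $q/k$ on each of the intervals $q<0$, $0<q<k$ and $q>k$.
\end{enumerate}
Items 4 and 5 follow by performing the sums. From now on we set $k=1$, so that $q+r=1$.

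\subsection{Diagrammatics}

The three-loop term of $C_1$ is the one-loop correction to the three-point function of $W_k$, $W_{-k}$ and $\phi$. It is therefore the trilinear term of the one-loop effective action, evaluated on the classical field created by three point sources for these operators.

Choose the sources in an $\mathrm{SU}(2)$ subalgebra. At this order the loop is proportional to the Dynkin index, so we may put it in a doublet. The index is restored by the factors $N_c$ and $N_f$ in eq.~\eqref{C1}. The two components have frequencies $q$ and $-r$. We let the Coulomb field act on the upper component only, which changes $F$ by a term antisymmetric under $q\leftrightarrow r$. The covariant momentum is then
\begin{equation}
P_\mu=\begin{pmatrix}p_\mu+u_\mu(\varphi+\chi)&a_\mu\\ a_\mu^*&p_\mu-u_\mu\chi\end{pmatrix},
\qquad p_0=\operatorname{diag}(q,-r),
\end{equation}
where $u$ is the unit vector in the time direction and $\chi$ is the static field induced by $a$ and $a^*$.

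We use four-momenta $K_j=Q_j+R$ for $j=1,2$, and $L=K_1-K_2$. Their frequencies are $1$, $q$, $r$ and $0$, and their spatial parts are $\mathbf k_j$, $\mathbf q_j$, $\mathbf r$ and $\boldsymbol\ell$. The denominators are
\begin{equation}
x_j=K_j^2,\qquad y_j=Q_j^2,\qquad z=R^2,\qquad l=L^2 .
\end{equation}
In the static gauge the classical fields are $W=\mathcal D-2\mathcal D\varphi\mathcal D$ and $\chi_s=-2\tr(\mathcal D\mathcal D)/l$. We make the gauge rotation
\[
W_j=a_j-p_j\,\frac{a_0}{1+\varphi},\qquad \chi_s=\chi+\frac{|a_0|^2}{1+\varphi},
\]
which is trivial at the origin. It brings the fields to the background-covariant gauge,
\begin{equation}
a=\frac{e_1}{x_1}-\frac2{x_1}\int_{\boldsymbol\ell}\frac{e_2+L\,(u\cdot e_2)-u\,(L\cdot e_2)}{l\,x_2},
\qquad
\chi=-\frac{2n+l}{l}\int_{\mathbf k_1}\frac1{x_1x_2}.
\end{equation}
Here $e_j^\mu=\delta^{\mu i}-u^\mu k_j^i$, and the index $i$ of the source is summed at the end. The trilinear part of $\chi$ multiplies the null tadpole $qI_q+rI_r$.

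The quadratic action of a gluon fluctuation $\psi_\mu$ is $\psi^\dagger\mathcal M\psi$, with
\begin{equation}
\mathcal M_{\mu\nu}=P^2\delta_{\mu\nu}-P_\mu P_\nu+2[P_\mu,P_\nu],\qquad
\mathcal M_{\mu\nu}P_\nu=[P_\nu,[P_\nu,P_\mu]]\equiv J_\mu .
\end{equation}
The current $J_\mu$ is localised at the origin. For $q,r\neq0$ a static-gauge fluctuation has no time component, so it can be written as $\psi_\mu-P_\mu\theta$ with $\theta=P_0^{-1}\psi_0$. Its action becomes $\psi^\dagger(\mathcal M+\Sigma)\psi$, where
\begin{equation}
\psi^\dagger\Sigma\psi=-\psi_\mu^\dagger J_\mu\theta-\theta^\dagger J_\mu\psi_\mu+\theta^\dagger P\cdot J\,\theta .
\label{Sigma}
\end{equation}
This action is invariant under $\psi\to\psi+P\lambda$, and we may fix the background Feynman gauge. The rearrangement is the one familiar from the pinch technique \cite{BP}. The determinant of $P_0$ is trivial in dimensional regularisation, and so
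\begin{equation}
F_g=-\tfrac12\Big[\Tr\ln\big(P^2\delta_{\mu\nu}+2[P_\mu,P_\nu]+\Sigma_{\mu\nu}\big)-2\Tr\ln P^2\Big]_{\rm trilinear}.
\label{det}
\end{equation}

Let $F_s$ be the trilinear term of $-\frac12\Tr\ln P^2$. Let $4F_m$ collect the terms of eq.~\eqref{det} that contain the spin coupling $[P_\mu,P_\nu]$ but no $\Sigma$. Let $F_w$ collect those that contain $\Sigma$; they replace the diagrams with gluons attached to the Wilson line. The squared Dirac operator has the same scalar and spin structures \cite{Str}, and therefore
\begin{equation}
F_g=nF_s+4F_m+F_w,\qquad F_f=2F_s+F_m .
\label{split}
\end{equation}

It remains to list the vertices. Define
\[
\mathbf v_j=r\,\mathbf q_j-q\,\mathbf r=-e_j\cdot R,\qquad \mathbf w_j=q\,\mathbf q_j-r\,\mathbf r,
\]
and let $\epsilon_\mu=\delta_{\mu i}$. The off-diagonal vertex and the Coulomb vertex are
\begin{align}
&-2(a\cdot R)\,\delta_{\mu\nu}+2[P_\mu,P_\nu]^{12}+\sigma_{\mu\nu},\qquad
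\sigma_{\mu\nu}=\frac{\epsilon_\mu u_\nu}{r}-\frac{u_\mu\epsilon_\nu}{q}-\frac{w^i\,u_\mu u_\nu}{qr},\\
&\frac2l\,\big(q\,\delta_{\mu\nu}+L_\mu u_\nu-u_\mu L_\nu\big)-\frac{u_\mu u_\nu}{q}.
\end{align}
In each, the last term comes from $\Sigma$. The vertex for $\chi$ and the seagull vertices follow from $P^2+2[P_\mu,P_\nu]$. The remaining diagonal entries of $\Sigma$ are $u_\mu u_\nu\,\delta(\mathbf x)$ times
\begin{equation}
\Sigma^{11}:\ \frac{(n-2q)I_k+2Y+4qS_k}{q^2},\qquad
\Sigma^{22}:\ \frac{(n-2r)I_k+Y+4rS_k}{r^2}.
\end{equation}
They follow from eq.~\eqref{Sigma} with the values $\chi_s=Y$, $W_i=nI_k+Y$ and $a_i-W_i=I_k-2S_k$ at the origin. The last of these enters through the gradient of the gauge rotation.

\subsection{Results for the individual diagrams}

The contractions use
\begin{align}
e_1\cdot e_2&=n+\tfrac12(x_1+x_2-l),& \mathbf v_1^2&=ry_1+qz-qrx_1,\nonumber\\
2\mathbf v_1\!\cdot\!\mathbf v_2&=r(y_1+y_2)+2qz-qr(x_1+x_2)-r^2l,&
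2\mathbf v_1\!\cdot\!\mathbf w_1&=y_1+z-(q^2+r^2)x_1 .
\end{align}
Every numerator cancels at least one of the six denominators. We denote the four resulting topologies by
\begin{align}
\langle N\rangle_K&=\int\frac{N}{l\,x_1x_2y_1z},&\langle N\rangle_Q&=\int\frac{N}{l\,x_1y_1y_2z},\nonumber\\
\langle N\rangle_R&=\int\frac{N}{x_1x_2y_1y_2z},&\langle N\rangle_L&=\int\frac{N}{l\,x_1x_2y_1y_2},
\end{align}
and write $J_K=\langle1\rangle_K$, and so on. The scalar and spin terms are
\begin{align}
F_s={}&(I_q+I_r)\int\frac{2n+x_1+l}{l\,x_1^2x_2}
-8\Big\langle\frac{\mathbf v_1^2+(L\cdot R)(\mathbf k_2\cdot\mathbf v_1)}{x_1}\Big\rangle_K
-4q\int\frac{\mathbf v_1\cdot\mathbf v_2}{l\,x_1x_2y_1y_2z}\nonumber\\
&+q\langle e_1\cdot e_2\rangle_L+I_q\int\frac{2n+l}{l^2x_1x_2}-2q^2\Big\langle\frac{2n+l}{l}\Big\rangle_L,\\
F_m={}&-\langle2n+x_1+l\rangle_K-\langle2n+l\rangle_L
-\int\frac{(2n+x_1+x_2+l)(qx_1+qx_2+rl)}{2\,l\,x_1x_2y_1y_2z}.
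\end{align}

We divide $F_w$ into four parts. The first has no off-diagonal vertex. In the second the Coulomb field corrects $a$. In the third it acts on the loop through the $1/l$ part of its vertex, and in the fourth through the $\Sigma$ part. They are
\begin{align}
F_w^{(1)}={}&\frac{(n-2q)I_k}{2q^2}\Big(2qS_q-\frac{I_q^2}{q}\Big)-\frac{I_q}{q^2}(Y+2qS_k)-\frac{I_r}{2r^2}(Y+4rS_k)\nonumber\\
&+\Big\langle2n+l-\frac{l\,e_1\cdot e_2}{2q}\Big\rangle_L,\\
F_w^{(2)}={}&\frac2{qr}\big\langle2n-nx_1+l+2\mathbf v_1\cdot\mathbf w_1+2(L\cdot R)(\mathbf k_2\cdot\mathbf w_1)\big\rangle_K,\\
F_w^{(3)}={}&\frac4{qr}\Big\langle q\big(\mathbf v_1\cdot\mathbf w_1-q\,\mathbf v_1\cdot\boldsymbol\ell+x_1+n+l\big)
+L\cdot K_1\Big[nr+q\,L\cdot K_1+\frac{(r-q)x_1-y_1+z}{2}\Big]\Big\rangle_Q\nonumber\\
&-\frac1{qr^2}\big\langle x_1\big[d(q^2+r^2)+\mathbf w_1\cdot\mathbf w_2+ql\big]\big\rangle_Q,\\
F_w^{(4)}={}&\frac1{2q}\int_{\mathbf r}\frac{\mathbf V^2+\tr\mathsf T^2}{z},
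\end{align}
where
\begin{equation}
\mathbf V=\int_{\mathbf q_1}\frac1{y_1}\Big(\frac{2\mathbf v_1}{x_1}-\frac{\mathbf w_1}{qr}\Big),\qquad
\mathsf T_{ij}=\int_{\mathbf q_1}\frac1{y_1}\Big(2\mathcal D_{ij}(\mathbf k_1)-\frac{\delta_{ij}}q\Big).
\end{equation}
Inserting the integrals of appendix~\ref{app:int} and relabelling, we obtain
\begin{align}
F_w^{(1)}\doteq{}&4J_L-2I_kS_q+2(I_k+I_q)S'+\Big(\frac6{q^2}-\frac4q\Big)I_qS_k,\\
F_w^{(2)}\doteq{}&\frac{8J_K+4I_qS_k}{qr}+\Big(4-\frac{11}{3qr}\Big)I_kS+\Big(\frac{16}3-\frac{10}q-\frac{34}{3r}\Big)I_qS-\frac{8I_q}r,\\
F_w^{(3)}\doteq{}&\frac{8J_Q}r+\Big(2+\frac2{3qr}\Big)I_kS+\Big(\frac83+\frac6q+\frac{22}{3r}\Big)I_qS+\frac2rI_kS_q\nonumber\\
&+\Big(6q+\frac4r-\frac2{qr^2}\Big)I_rS_q+\frac{I_q}r,\\
F_w^{(4)}\doteq{}&\frac{4J_R}q+\frac2{qr}I_kS-\Big(\frac4{q^2}+\frac2r\Big)I_qS+\Big(2-\frac2r\Big)I_kS'+\Big(4+\frac2r\Big)I_qS'\nonumber\\
&+\frac52\,\frac{I_q-\Theta}{q^2}+\frac{9I_q}{4r}.
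\end{align}

In all of $F_s$, $F_m$ and $F_w$, dilogarithms occur only in the combination
\begin{equation}
\mathcal J=2J_K+2qJ_Q+rJ_R
=\zeta_2-\Li(t_k)+\sgn(q)\big[\zeta_2-\Li(t_q)\big]+\sgn(r)\Big[\frac{\zeta_2}2+\Li(-t_r)\Big],
\end{equation}
where $\zeta_2=\pi^2/6$ and $t_m=1-|m|/\max(1,|q|,|r|)$. The totals are given in table~\ref{tab}, with the term \eqref{absorb} included in $F_w$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lcccl}
\toprule
Term&$F_s$&$F_m$&$F_w$&$\kappa(\xi)$ for a coefficient $h(q)$\\
\midrule
$\mathcal J$&$2qr$&$-2$&$\frac4{qr}$&$h(\xi)\,j(\xi)$\\
$I_kS$&$0$&$-3$&$6-\frac1{qr}$&$\theta(\xi-1)\,[h(\xi)+h(\bar\xi)]$\\
$I_qS$&$-2r$&$-2$&$8-\frac4{q^2}-\frac4q-\frac6r$&$\theta(\xi-1)\,[\bar\xi h(\bar\xi)-\xi h(\xi)]$\\
$I_kS_q$&$\frac83q^2$&$2$&$\frac2r-4$&$h(\xi)$\\
$I_rS_q$&$0$&$-2q$&$6q+\frac4r-\frac2{qr^2}$&$\bar\xi h(\xi)-2\theta(\xi-1)\,\xi h(\bar\xi)$\\
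$I_kS'$&$-\frac83q^2$&$-3$&$6-\frac2r$&$\theta(|\xi|-1)\,h(\xi)$\\
$I_qS'$&$\frac1{3q^2}-3$&$-2-\frac2{q^2}$&$6+\frac2{q^2}+\frac2r$&$-\theta(|\xi|-1)\,|\xi|\,h(\xi)$\\
$I_qS_k$&$8-\frac1{3q^2}$&$\frac2{q^2}$&$\frac4{q^2}+\frac4r$&$0$\\
$I_qS_q$&$-3-2q$&$6-2q$&$-20+6q+\frac2q+\frac2r$&$-|\xi|\,h(\xi)$\\
$I_q/r$&$0$&$0$&$\pi^2+\frac12$&supported at $\xi=1$\\
$(I_q-\Theta)/q^2$&$0$&$0$&$\frac52$&supported at $\xi=1$\\
\bottomrule
\end{tabular}
\caption{Coefficients of the three-loop functions, up to null terms. The last column is used in section~\ref{sec:thermal}; $\bar\xi=1-\xi$.}
\label{tab}
\end{table}

In the row $I_qS_q$, the entry $2/r$ comes from $\hat C_2$. The other entries of that row are null terms, which we have added for convenience. With them, the coefficient of $1/\ve$ in each column is antisymmetric under $q\leftrightarrow r$, apart from null terms proportional to $I_k$. At fixed $q$ we can therefore take $\ve\to0$ by the substitutions
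\begin{equation}
I_m\to-|m|,\quad S_k\to0,\quad S_q\to-\ln|q|,\quad S\to-\ln\max(1,|q|,|r|),\quad S'\to-\ln(1+|q|).
\end{equation}
We call the resulting finite function $f(q)$, and put $\tilde f(q)=f(q)+f(1-q)$.

\subsection{Evaluating the Matsubara sum: thermal part}
\label{sec:thermal}

The function $\tilde f$ is analytic on $q<0$, on $0<q<1$ and on $q>1$. Let $\mathcal A(\xi)$ be its continuation from $0<q<1$ minus its continuation from $q<0$. Apply the Abel--Plana formula on the three intervals. The junctions $q=0$ and $q=k$ contribute equally, and
\begin{equation}
\sum_qF\doteq\frac1{2\pi T}\Big\{\int dq\,F+i\int_0^\infty dp\;n_B(p)\big[\mathcal A(ip/k)-\mathcal A(-ip/k)\big]\Big\}.
\label{AP}
\end{equation}
For a fermionic sum, $n_B=1/(e^{p/T}-1)$ is replaced by $-n_F=-1/(e^{p/T}+1)$. The first term is kept in $d$ dimensions.

The singular terms of $\tilde f$ at $q=0$ are multiples of $1/q$, $\ln|q|/q$, $\sgn(q)\ln|q|$ and $\ln|q|$. All are null, and we subtract them before using eq.~\eqref{AP}. The only effect below is to remove a constant from the kernel.

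Now continue $k\to i\omega$ from the right half-plane and put $\xi=p/\omega$. The real part of the second term in eq.~\eqref{AP} is
\begin{equation}
-\frac\omega{2T}\int_0^\infty d\xi\;n_B(\xi\omega)\,\mathcal K(\xi),\qquad
\mathcal K(\xi)=\kappa(\xi)+\kappa(-\xi),\qquad
\kappa(\xi)=\frac1\pi\operatorname{Im}\mathcal A(\xi+i0).
\end{equation}
The reflection and inversion formulas of the dilogarithm give
\begin{equation}
\mathcal J(q)+\mathcal J(r)=4\zeta_2+\Li(-r)+
\begin{cases}\ln q\,\ln r+\Li(-q),&0<q<1,\\ \ln(-q)\ln r+\ln^2r+3\Li(q),&q<0.\end{cases}
\end{equation}
In the upper half-plane the difference of the two branches is $i\pi\ln\bar\xi-\ln^2\bar\xi+\Li(-\xi)-3\Li(\xi)$. Its imaginary part on the real axis is $\pi j(\xi)$, with
\begin{equation}
j(\xi)=\ln|1-\xi|+\theta(\xi-1)\big[2\ln(\xi-1)-3\ln\xi\big]-\theta(-\xi-1)\ln|\xi| .
\label{j}
\end{equation}
The other terms involve only logarithms, and give the last column of table~\ref{tab}. Writing $[h]_e=h(\xi)+h(-\xi)$, we find for $\xi>0$, $\xi\ne1$,
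\begin{align}
\mathcal K_s&=[2\xi\bar\xi\,j]_e+6\xi+\tfrac{16}3\xi^2+\theta(\xi-1)\Big(6\xi-\tfrac{16}3\xi^2-\frac2{3\xi}\Big),\nonumber\\
\mathcal K_m&=[-2j]_e+4-12\xi+4\xi^2+\theta(\xi-1)\Big(-14+12\xi-4\xi^2+\frac4\xi\Big),\label{Ks}\\
\mathcal K_w&=\Big[\frac{4j}{\xi\bar\xi}\Big]_e+40\xi-12\xi^2-\frac{4\xi}{1-\xi^2}+\theta(\xi-1)\Big(24-40\xi+12\xi^2-\frac4\xi\Big).\nonumber
\end{align}

Only the last kernel has a pole at $\xi=1$, where
\begin{equation}
\mathcal A_w\simeq\frac{4\big(i\pi\ln\bar\xi-\ln^2\bar\xi-\frac72\zeta_2\big)-2\pi i+4-2\pi^2}{\bar\xi}.
\end{equation}
The contour passes above this point on a semicircle of radius $\delta$. The semicircle adds
\begin{equation}
4\Big(\frac{\pi^2}2+\frac{\pi^2}3-\ln^2\delta-\frac72\zeta_2\Big)+4-2\pi^2=4-\pi^2-4\ln^2\delta
\label{semi}
\end{equation}
to $\int d\xi\,\mathcal K_w$.

\subsection{Evaluating the Matsubara sum: vacuum part}

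To evaluate $\int dq\,F$, symmetrise $F$ under $q\leftrightarrow r$, put $\bar q=q-\frac12$, and split the integral at $|\bar q|=X\gg1$.

In the inner region we can use $f$. Write the term of order $1/|\bar q|$ in $\tilde f/2$ as $(c_0\ln|\bar q|+c')/|\bar q|$. The constants follow from table~\ref{tab} and
\begin{equation}
\frac{\mathcal J(q)+\mathcal J(r)}2=\frac{\ln|\bar q|+2}{|\bar q|}-\frac1{4\bar q^2}+\frac{6\ln|\bar q|+25}{72|\bar q|^3}+\dots
\end{equation}
Since $f$ depends only on $q/k$, the inner integral is $k[c_0\ln^2(X/k)+2c'\ln(X/k)]$, up to powers of $X$ and a null term.

In the outer region we expand in $1/\bar q$ at fixed $d$. The terms are labelled by the number of loops whose momentum is of order $\bar q$. All powers other than $1/|\bar q|$ cancel the powers of $X$ from the inner region. With two such loops only even powers occur. With three, the $1/|\bar q|$ term is proportional to $k$ and is null. With one, we write the $1/|\bar q|$ term as
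\begin{equation}
-\frac{I_{\bar q}}{\bar q^2}\Big(c_1-\frac{c_0}4\,Y\Big),
\label{tail}
\end{equation}
where $c_1$ is finite and scales as $k^{1-4\ve}$.

In this last case the loop generates local operators. The first type is $\frac12\delta Z_E\,E^2+\frac12\delta Z_B\,B^2$. Rescaling the fields and the time shows that it changes $Y$ by the factor $1-2\delta Z_B+(d-3)(\delta Z_E-\delta Z_B)$. With $\mathcal B_q=-(d-2)I_q/2q^2$, the scalar loop has $\delta Z_B=\mathcal B_q/6$ and $\delta Z_E=(4-d)\mathcal B_q/6$. The spin term has $\delta Z_E=\delta Z_B=-\mathcal B_q$.

The second type is a potential for the eigenvalues of $P_0$. It arises only for the scalar, and has derivative $2qI_q$. The third is the tadpole of $\Sigma$, equal to $I_m/2m$ at $m=q+\chi_s(0)$. Altogether,
\begin{align}
F_s&\to-\tfrac13\mathcal B_qY+S_k\big[4I_q+3(qI_q+rI_r)+I_q/q\big],\nonumber\\
F_m&\to2\mathcal B_qY,\qquad\qquad F_w\to\frac{d-3}{2q^2}\,I_qY .
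\end{align}
The term $S_kI_q/q$ accounts for the null term $2qJ_L$ that was left out of table~\ref{tab}. Once the square bracket is symmetrised and expanded in $\bar q$, its three terms acquire $1/|\bar q|$ parts of order $\ve$. These add $\frac14$, $\frac18$ and $\frac14$ to $c_1$. We obtain
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&F_s&F_m&F_w\\ \hline
c_0&2/3&-4&0\\
c'&1/12&-20/3&\pi^2-2\\
c_1&7/24&2&-1\\ \hline
-c_0-c'-2c_1&-4/3&20/3&4-\pi^2
\end{array}
\label{cs}
\end{equation}

The integral of $-I_{\bar q}/\bar q^2$ over the outer region is $1/\ve+2+2\ln(\bar\Lambda/2X)$. In the combination \eqref{C1}, the $c_0$ sum to $-4b_0$. The pole multiplying $Y$ is therefore cancelled by the renormalisation of the factor $g^4$ in the leading term. The dependence on $X$ also cancels, leaving
\begin{equation}
\int dq\,F\doteq k\Big[c_0\ln^2k-2\Big(c_0+c_0\ln\frac{\bar\Lambda}2+c'+2c_1\Big)\ln k\Big].
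\end{equation}
By eq.~\eqref{rhoC}, the relative correction to $\rho_A$ is $g^2/16\pi^2$ times $-c_0\ln(\bar\Lambda/2\omega)-c_0-c'-2c_1$.

For gluons, the $O(\ve)$ part of $n$ in $nF_s$ shifts $c_1$ by $-\frac13$. The constants are thus
\begin{equation}
-\frac83+\frac23+\frac{80}3+4-\pi^2=\frac{86}3-\pi^2\quad\text{for gluons},\qquad
-\frac83+\frac{20}3=4\quad\text{for quarks}.
\end{equation}

\subsection{Results for the asymmetry}

Collecting the thermal part, the vacuum part and eq.~\eqref{disc}, we arrive at our main result. Up to terms of order $g^7$, the asymmetry is given by eq.~\eqref{spec} with
\begin{equation}
\boxed{\begin{aligned}
\frac{\rho_A(\omega)}{\rho_0(\omega)}={}&\frac{g^2N_c}8\bigg\{1+\frac{g^2}{16\pi^2}\Big[2b_0\ln\frac{\bar\Lambda^2}{4\omega^2}
+N_c\Big(\frac{86}3-\pi^2+\Phi_g\Big)+N_f\big(\Phi_f-4\big)\Big]\bigg\}\\
&+\frac{1-L_A}2\,\coth\frac\omega{2T}.
\end{aligned}}
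\label{main}
\end{equation}
Here $g=g(\bar\Lambda)$, $L_A$ is given by eq.~\eqref{LA}, and
\begin{align}
\Phi_g&=\lim_{\delta\to0}\Big[\int_{\xi>0,\ |\xi-1|>\delta}d\xi\;n_B(\xi\omega)\,\mathcal K_g(\xi)+n_B(\omega)\big(4-\pi^2-4\ln^2\delta\big)\Big],\\
\Phi_f&=\int_0^\infty d\xi\;n_F(\xi\omega)\,\mathcal K_f(\xi).
\end{align}
The kernels are $\mathcal K_g=2\mathcal K_s+4\mathcal K_m+\mathcal K_w-8$ and $\mathcal K_f=2\mathcal K_s+\mathcal K_m-4$. The subtracted constants make them vanish at $\xi=0$, so that eq.~\eqref{main} has no $T\omega^2$ term, as section~\ref{sec:null} requires. Explicitly, with $j$ from eq.~\eqref{j},
\begin{align}
\mathcal K_g={}&\frac{4(1-\xi+\xi^2)^2}{\xi(1-\xi)}\,j(\xi)-\frac{4(1+\xi+\xi^2)^2}{\xi(1+\xi)}\,j(-\xi)
+8+\frac{44}3\xi^2-\frac{4\xi^3}{1-\xi^2}\nonumber\\
&+\theta(\xi-1)\Big(-32+20\xi-\frac{44}3\xi^2+\frac{32}{3\xi}\Big),\\
\mathcal K_f={}&-2\big[\xi^2+(1-\xi)^2\big]j(\xi)-2\big[\xi^2+(1+\xi)^2\big]j(-\xi)+\frac{44}3\xi^2\nonumber\\
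&+\theta(\xi-1)\Big(-14+24\xi-\frac{44}3\xi^2+\frac8{3\xi}\Big).
\end{align}
The result is finite, and independent of $\bar\Lambda$ to this order. The magnetic scale $g^2T$ does not enter.

\section{Discussion and cross-checks}
\label{sec:disc}

\paragraph{Poles.}
The diagrams of $F_w$ contain the poles $I_q/(\ve q^2)$ and $I_q/(\ve r)$, neither of which is null. The first cancels among the four parts of $F_w$. The second cancels against $\hat C_2$, which was computed separately. The remaining pole is exactly that of the coupling.

\paragraph{Operator product expansion.}
We used the OPE only for the term linear in $T$, so the higher powers provide checks. At small $\xi$, eq.~\eqref{Ks} gives
\begin{equation}
\mathcal K_s\simeq6\xi+\tfrac43\xi^2,\qquad
\mathcal K_m\simeq4-12\xi+6\xi^2,\qquad
\mathcal K_w\simeq-8+36\xi-\tfrac{80}3\xi^2 .
\end{equation}
A linear term would correspond to an operator of dimension two, and it cancels in both $\mathcal K_g$ and $\mathcal K_f$. A quadratic term corresponds to an operator of dimension three on the Polyakov loop. Without quarks the only candidate is $D_iE_i$, which vanishes by Gauss's law. The quadratic term indeed cancels in $\mathcal K_g$: $\frac83+24-\frac{80}3=0$. With quarks the colour charge density is allowed. For $\omega\gg T$,
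\begin{equation}
\Phi_g\simeq-\frac{4\pi^4}{15}\frac{T^4}{\omega^4},\qquad \Phi_f\simeq13\,\zeta(3)\,\frac{T^3}{\omega^3}.
\end{equation}

For the quark loop, which has no zero modes, the term linear in $T$ can be checked as well. The constant $4$ removed from $\mathcal K_f$ would contribute $g^4N_cN_f\,T\ln2/(32\pi^2\omega)$ to $\rho_A/\rho_0$. This cancels the $N_f$ part of the last term in eq.~\eqref{disc}.

\paragraph{The circular Wilson loop.}
The following conformal argument serves only as a check of the vacuum constants. In a conformal theory at $T=0$, the segment between the two fields can be mapped to an arc of a circle. The correlator remains $c_U/\tau^4$, with $\tau$ the distance between the fields. When the arc closes, it must reduce to the adjoint circular Wilson loop $W_\circ$ times the short-distance form $c_L/\tau^4$ of the lower correlator. That $W_\circ\neq1$ is the anomaly discussed by Drukker and Gross \cite{DG}. Thus $c_U=W_\circ c_L$, or $\rho_A/\rho_S=\tanh(\frac12\ln W_\circ)$.

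Take $\mathcal N=4$ super-Yang--Mills theory, which has six real adjoint scalars and fermions equivalent to $N_f=4N_c$. The planar fundamental loop without scalar coupling is $1+\lambda/8+(\frac1{192}+\frac1{128\pi^2})\lambda^2$, with $\lambda=g^2N_c$ \cite{BGT}. By non-Abelian exponentiation,
\begin{equation}
\ln W_\circ=\frac\lambda4\Big[1+\frac\lambda{16\pi^2}\Big(1-\frac{\pi^2}3\Big)\Big].
\end{equation}
In QCD the vacuum constant in $\rho_S/\rho_0$ is $N_c(\frac{149}9-\frac{2\pi^2}3)-\frac{20}9N_f$, in units of $g^2/16\pi^2$ \cite{BLLM,CEM}. Each real adjoint scalar adds $-\frac{13}{18}N_c$ through its vacuum polarisation, and the change to dimensional reduction adds $-\frac13N_c$. The total is $N_c(3-\frac{2\pi^2}3)$.

The predicted constant in $\rho_A$ is therefore
\[
\Big(1-\frac{\pi^2}3\Big)+\Big(3-\frac{2\pi^2}3\Big)=4-\pi^2 .
\]
In our calculation $F_s$ and $F_m$ cancel in this theory, and only $F_w$ is left. Its constant in eq.~\eqref{cs} is $4-\pi^2$. This tests the logarithmic and rational terms of $F_w$, and $\hat C_2$.

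The combination $6F_s+F_m$ leaves $b_0$ unchanged. It affects $W_\circ$ and $\rho_S$ only through a finite shift of $g^2$, by $-\frac23$ in the same units. The argument then predicts the constant $-\frac43$, and eq.~\eqref{cs} gives $-8+\frac{20}3=-\frac43$.

\paragraph{The term of order $g^5$.}
At this order, ref.~\cite{BPSV} kept only the resummed propagator between the two fields, which is symmetric. Equation~\eqref{main} shows that the screened static field in the Wilson line contributes at the same order. Relative to the leading asymmetry, the correction is $-m_D/2\pi T$ as $t\to0$. As $t\to\beta/2$ it is larger by the factor $30\zeta(4)/31\zeta(5)\approx1.01$.

\paragraph{Use in lattice studies.}
On the lattice, the self-energy of the line is removed with the help of the Polyakov loop. If the renormalised loop is set to one, as at the highest temperature in \cite{TUM}, the measured quantity is $L_A^{-Tt}G(t)$. To our accuracy, its asymmetry is obtained by deleting the term $(1-2Tt)G_0$ from eq.~\eqref{time}. We have not made a numerical comparison with the data.

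\paragraph{Small frequencies.}
Both kernels grow as $32\xi$. For $\omega\ll T$, the braces in eq.~\eqref{main} therefore approach $1+m_D^2/\omega^2$. The integral \eqref{spec} converges at the origin, and is an exact rewriting of the Matsubara sums. Pointwise, however, eq.~\eqref{main} describes the spectral function only for $\omega\gg m_D$. It does not determine the transport coefficients at zero frequency.

\section{Conclusions}

We have computed the asymmetry of the adjoint chromoelectric correlators through order $g^6$, two orders in $g$ beyond the result of \cite{BPSV}. In the static gauge the asymmetry is generated, to all orders, by the zero mode of the Wilson line. This leaves only one nontrivial loop sum at three loops, and the result reduces to the elementary kernels in eq.~\eqref{main}.

The even part of the spectral function is now known with its first corrections, and with its renormalisation scale under control. It can be used as input when the spectral function is reconstructed from lattice data. The symmetric part of the correlator at order $g^6$, and the resummation at frequencies of order $m_D$, remain open.

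\appendix

\section{Evaluating three-loop integrals}
\label{app:int}

Each topology consists of two one-loop bubbles carrying the same momentum $\mathbf p$, joined by a propagator. Consider a bubble with lines $A$ and $B$ of frequencies $a$ and $b$. Put
\begin{gather*}
m=a+b,\quad s=p^2+m^2,\quad M=|a|+|b|,\quad \eta=\frac{b-a}m,\quad v=\frac{bA-aB}m,\quad \bar I=\frac{aI_a+bI_b}m,\\
\mathcal B=\int\frac1{A^2B^2},\qquad \mathcal B^0=\mathcal B\big|_{p=0}=\frac{I_a-I_b}{b^2-a^2},\qquad
\mathcal C=\frac{\mathcal B-\mathcal B^0}{p^2},\qquad \gamma=\mathcal B+m^2\mathcal C .
\end{gather*}
The identities $2\mathbf v\cdot\mathbf p=\eta s+A^2-B^2$ and $v^2=(bA^2+aB^2)/m-abs/m^2$ give
\begin{equation}
\int\frac{\mathbf v}{A^2B^2}=\frac\eta2\,\gamma\,\mathbf p,\qquad
\int\frac{v_\parallel^2}{A^2B^2}=\frac{\bar I}2+\frac{\eta^2}4s\gamma,\qquad
\int\frac{v_\perp^2}{A^2B^2}=\frac{\bar I}2-\frac s4\big(\mathcal B+\eta^2m^2\mathcal C\big).
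\label{red}
\end{equation}

For $d=3$ one has $\mathcal B=\int_M^\infty d\mu/(p^2+\mu^2)$ and $\int_{\mathbf p}[(p^2+\mu^2)(p^2+\nu^2)]^{-1}=1/(\mu+\nu)$. The poles, and the finite terms that accompany them, follow from the large-$p$ expansion
\begin{equation}
\mathcal B\simeq\mathcal B_{00}\Big[1+(d-3)\frac{a^2+b^2}{p^2}\Big]
+\bigg\{\frac{I_a}{p^2}\Big[1+\frac{(1-4/d)a^2-b^2}{p^2}\Big]+(a\leftrightarrow b)\bigg\}.
\end{equation}
Here $\mathcal B_{00}$ is the massless bubble, and $\int_{p>\Lambda}\mathcal B_{00}/p^2=\mathcal L(\Lambda)$.

For two bubbles, let $\mathcal L=\mathcal L(M_1+M_2)$ and $\tau_j=(M_j-|m|)/(M_j+|m|)$. Then
\begin{align}
&\int\mathcal B=I_aI_b,\qquad \int\frac{\mathcal B}s=\mathcal L(M+|m|),\qquad \int\mathcal C=\mathcal L(M),\qquad
\int\mathcal B_1\mathcal B_2=(\mathcal L+1)\sum I_a,\nonumber\\
&\int p^2\mathcal B_1\mathcal B_2=-\mathcal L\sum I_a\Big(\frac{a^2}3+b^2\Big)-\frac13\sum a^2\sum I_a+\frac13\sum_{\rm triples}I_aI_{a'}I_{a''},\nonumber\\
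&\int\mathcal B_1\mathcal C_2=\mathcal B_1^0\,\mathcal L(M_2)-(\mathcal B_1^0+\mathcal B_2^0)\,\mathcal L,\label{basic}\\
&\int\mathcal C_1\mathcal C_2=\frac13\Big[\frac{M_1+M_2}{M_1^2M_2^2}-\frac1{M_1^3}\ln\frac{M_1+M_2}{M_2}-\frac1{M_2^3}\ln\frac{M_1+M_2}{M_1}\Big],\nonumber\\
&\int\frac{\mathcal B_1\mathcal B_2}s=\frac1{2|m|}\big[\zeta_2+\Li(\tau_1\tau_2)-\Li(\tau_1)-\Li(\tau_2)\big].\nonumber
\end{align}
The sums run over the four lines, and $b$ is the partner of $a$ in its bubble. The scalar integrals in this list are among those of Rajantie \cite{Raj}. For the exact factorisation of the sunset at these masses, see \cite{DS}.

We now apply eqs.~\eqref{red} and \eqref{basic} with $k=1$. In finite terms $I_m^2=m^2$. The scalar integrals needed besides $J_K$, $J_Q$ and $J_R$ are
\begin{align}
J_L&=-\frac12\Big[I_k(S_q-S')+\frac{I_q}{q^2}(S_k-S')\Big],\qquad
\int\frac1{l\,x_1^2x_2}=\frac14,\qquad \int\frac1{l^2x_1x_2}=-\frac18,\\
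\Big\langle\frac1l\Big\rangle_L&=\frac{I_k+I_q}{48q^2}+\frac1{24}\Big[I_k(S_q-S')+\frac{I_q}{q^4}(S_k-S')\Big].
\end{align}
Put $\Delta=r-q$ and $I_+=I_q+I_r$. After symmetrisation under $q\leftrightarrow r$, the tensor integrals of topology $K$ are
\begin{align}
8\Big\langle\frac{(L\cdot R)(\mathbf k_2\cdot\mathbf v_1)}{x_1}\Big\rangle_K={}&(rI_q+qI_r)\Big(S-\frac12\Big)-I_+S_k+\frac{qrI_k+\Theta}2,\\
16\big\langle(L\cdot R)(\mathbf k_2\cdot\mathbf w_1)\big\rangle_K={}&\frac43S\big[I_k+(1+\Delta^2)I_+-\Delta(I_r-I_q)\big]+\frac{5+7\Delta^2}6I_k\nonumber\\
&+\frac{11+9\Delta^2}6I_++\frac23\big[\Delta(I_r-I_q)+\Theta\big].
\end{align}
Those of topology $Q$ are
\begin{align}
\langle2L\cdot K_1\rangle_Q={}&I_+S+I_k+\tfrac12I_q,\\
\langle(2L\cdot K_1)^2\rangle_Q={}&-2qS\big[(1+r)I_q+rI_r\big]+\Big[\frac13-q(1+r)\Big]I_k\nonumber\\
&+\Big[\frac{q^2}3-\frac{q(1+r)}2\Big]I_q+\Big(2q^2+\frac{r^2}3\Big)I_r+\Theta .
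\end{align}
For topology $R$, with $\bar I=(I_k-qI_q)/r$,
\begin{align}
\langle l\rangle_R={}&2\bar I(S-S')-I_k-I_q+\frac{(1+q^2)I_r-2\Theta}{2r^2},\\
\int\frac{\mathbf V^2}z={}&4(1+q)(I_k+qI_q)S'+2(1+q)I_k+2(1+q)^2I_q-(1+\Delta^2)I_r-\frac{2\Delta}q\Theta,\\
\int\frac{\tr\mathsf T^2}z={}&8J_R+4\Big(\bar I-\frac{2I_q}q\Big)S+4\Big(\frac{I_k-q^3I_q}r-2\bar I\Big)S'
+\Big(4q^2+3q-\frac13-\frac2r\Big)I_k\nonumber\\
&+\Big(\frac53q^2+q-4+\frac2{qr}\Big)I_q+\Big(3-4q+\frac{4q^2}r+\frac{3(1+q^4)}{2r^2}\Big)I_r-\Big(\frac4r+\frac{3q}{r^2}\Big)\Theta .
\end{align}
Every other numerator cancels a propagator and reduces directly to eq.~\eqref{basic} or to a product of lower-loop integrals.

For $\hat C_2$, let $\mathcal B$ and $\mathcal B_{11}$ be the bubbles with frequencies $(0,1)$ and $(1,1)$. Let $\mathcal T$ be the last integral in eq.~\eqref{red} for the former. Separating longitudinal and transverse components gives
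\begin{align}
\tr(\mathcal D\varphi\mathcal D\varphi\mathcal D)&=\int_{\mathbf p}\Big[\mathcal T^2+\frac{(n\mathcal B+\mathcal T)^2}{ns}\Big]
=I_k\Big(\frac25S_k-\zeta_2-\frac{163}{600}\Big),\\
\tr(\mathcal D\varphi^2\mathcal D)&=\int_{\boldsymbol\ell}\Big(n+l+\frac{l^2}4\Big)\mathcal B_{00}\mathcal B_{11}
=I_k\Big(\frac{44}{15}S_k+\frac{181}{75}\Big).
\end{align}
Two further integrals occur here. In position space both are Mellin moments of the square of a Bessel function, and
\begin{equation}
\int s^2\mathcal B^2=\frac{4(d-2)}{3d-4}\int s\,\mathcal B^2,\qquad
\int l^2\mathcal B_{00}\mathcal B_{11}=\frac{8(2d-3)}{3d-4}\int s\,\mathcal B^2 .
\end{equation}
The denominator $3d-4$ cancels in the combination \eqref{C2}.

\section{Explicit form of the renormalised asymmetry}

Let $\mathcal Z(s)=\zeta(s,Tt)-\zeta(s,1-Tt)$, where $\zeta(s,a)$ is the Hurwitz zeta function. The leading-order correlator is
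\[
G_0=\pi^2g^2d_AT^4\,\frac{2+\cos2\pi Tt}{\sin^4\pi Tt}.
\]
Expanding the kernel of eq.~\eqref{spec} in exponentials and integrating eq.~\eqref{main} term by term gives
\begin{align}
G_A(t)={}&\frac{3g^4N_cd_AT^4}{8\pi^2}\bigg\{\mathcal Z(4)+\frac{g^2}{16\pi^2}\Big[4b_0\ln\frac{\bar\Lambda e^{\gamma_E}}{2T}
+N_c\Big(\frac{16}9-\pi^2\Big)+\frac89N_f\Big]\mathcal Z(4)-\frac{g^2b_0}{4\pi^2}\mathcal Z'(4)\bigg\}\nonumber\\
&+\frac{1-L_A}2\Big[(1-2Tt)\,G_0+6\pi g^2d_AT^4\,\frac{\cos\pi Tt}{\sin^3\pi Tt}\Big]\nonumber\\
&+\frac{g^6N_cd_A}{256\pi^4}\int_0^\infty d\omega\,\omega^3\big(N_c\Phi_g+N_f\Phi_f\big)\frac{\sinh\omega(\beta/2-t)}{\sinh(\beta\omega/2)}+O(g^7).
\label{time}
\end{align}
The first term in the braces is the result of \cite{SY,BPSV}.

\end{document}
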